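\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\title{Strong homotopy properads without equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\decor}[2]{#1\langle#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coH}{H}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sg}{sg}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\begin{abstract}
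We relax the symmetric group actions of a strong homotopy properad up to homotopy, using words in the edges of a graph. Over any commutative ring, this structure transfers by explicit formulae over one-sided homotopy inverses which need not be equivariant, and both maps and the homotopy extend. Over any field, the structure induced on cohomology classifies dg properads with no component of biarity $(0,0)$ up to quasi-isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Properads, due to Vallette \cite{Val}, describe operations with several inputs and outputs, composed along connected directed graphs. Gran{\aa}ker \cite{Gra} relaxed the associativity of this composition up to coherent homotopy, and proved a transfer theorem for the resulting strong homotopy (sh) properads. Let $\cP$ be an sh properad over a field and $\cE$ a $\Sigma$-bimodule. Suppose that chain maps $f:\cE\ra\cP$, $g:\cP\ra\cE$ and a degree $-1$ map $h:\cP\ra\cP$ satisfy
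\begin{equation}\label{eq:data}
fg-\Id=dh+hd.
\end{equation}
If $f$, $g$ and $h$ are \emph{equivariant}, then $\cE$ is an sh properad and $f$ extends to a morphism. The formulae are sums over trees, like those of \cite{Mer} and \cite{KS} for Kadeishvili's theorem \cite{Kad}. For $A_\infty$-algebras more is known: Markl \cite{Mar} showed that $g$ and $h$ extend as well, over any ring.

Outside characteristic zero, equivariance is a serious restriction. A complex of representations need not be equivalent to its cohomology, so the theorem does not provide minimal models. Later work on sh properads and their relatives, such as \cite{MV}, \cite{BaM}, \cite{KW} and \cite{Sto}, keeps the group actions strict. (The transfer theorem of \cite{HLV} concerns a different problem, that of algebras over a properad.) The general theories of \cite{BeM} and \cite{LR} give homotopy invariance for algebras over cofibrant resolutions of operads, so what is missing is a concrete notion which extends Gran{\aa}ker's. The result closest to ours is that of Dehling and Vallette \cite{DV}. For \emph{operads} over any ring they relax the group actions up to homotopy, transfer this structure when $f$ is a quasi-isomorphism satisfying (\ref{eq:data}), and extend $f$. Their construction rests on a distributive law between permutations and the composition of planar trees. This does not carry over directly to properads, where a graph has no planar form, and may have automorphisms which fix all its legs.

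Our purpose is to remove equivariance from the transfer theorem for properads. We define \emph{weakly symmetric} sh properads, or wsh properads. They have one operation for each graph together with a word in its edges and legs, and their relations, which are quadratic, are obtained by cutting words. Every sh properad is one. Over any commutative ring we prove that this structure transfers along arbitrary data (\ref{eq:data}), and recover Gran{\aa}ker's formulae for equivariant data (Theorem \ref{thm:transfer}). We then extend $g$ and $h$ (Theorem \ref{thm:gh}). Examples show that the larger category is needed for both statements: in characteristic $p$, even an equivariant $g$ may fail to extend to a morphism of sh properads. Finally we show that no information is lost. Away from biarity $(0,0)$ every wsh properad is quasi-isomorphic to a strict one (Theorem \ref{thm:rect}), and over any field the structure on cohomology is a complete invariant (Theorem \ref{thm:min}).

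The idea of resolving the group actions together with the composition is taken from \cite{DV}. Our complexes of words are quotients of the surjection complexes of \cite{MS} and \cite{BF} by a partial commutation in the sense of \cite{CF}. The cutting is built from the Alexander--Whitney diagonal, studied on surjection complexes in \cite{MPS}; a different cooperad made of these complexes appears in \cite{BCN}. The new point is to take the edges of a graph as letters, and to let the direction of each edge decide where its pieces go. This makes the cutting strictly coassociative, although the diagonal is not cocommutative. Once this is in place, the recursion for the transfer and the lifting argument follow the pattern known for $A_\infty$-algebras \cite{Mar}, \cite{Lef}.

Throughout, $\K$ is a commutative ring. Complexes are unbounded, differentials have degree $+1$, and signs follow the Koszul rule. Tensor products indexed by a finite set are unordered. The symbol $s$ has degree $1$, and $\cE[1]=s^{-1}\cE$. Properads are without unit, as are the sh properads of \cite{Gra}.

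Section 2 contains the combinatorics. Graphs, words and their cutting occupy 2.1--2.3, and 2.4 is an acyclicity lemma. In 2.5 we introduce the bar construction, and in 2.6 we relate it to strict group actions. We define wsh properads in 3.1, prove the transfer theorem in 3.2, and extend $g$ and $h$ in 3.3. Rectification and minimal models are treated in 3.4 and 3.5.

\section{Graphs, words and bar construction}

\subsection{Graphs}

A \emph{graph} is finite, connected and directed, with at least one vertex and no directed cycles. It may have multiple edges, and legs. An \emph{$(m,n)$-graph} has $m$ output legs and $n$ input legs. Legs are not numbered, so automorphisms may permute them. We write $\vv(G)$ for the set of vertices, and regard each vertex as a \emph{corolla}, that is, a graph with one vertex.

\begin{definition}
An \emph{arc} of $G$ is an edge or a leg. The arcs form a poset $\mathbf{a}(G)$, in which $a\leq b$ if some directed path begins with $a$ and ends with $b$.
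\end{definition}

An automorphism which fixes every arc is the identity. A set of vertices spans a subgraph, consisting of these vertices and all arcs incident to them; an arc which does not join two of them becomes a leg.

\begin{definition}
A partition $\pi$ of $\vv(G)$ is \emph{admissible} if each of its blocks spans a connected subgraph, and contracting these subgraphs gives a graph $G/\pi$ without directed cycles. We identify a block with the subgraph it spans.
\end{definition}

To give an admissible partition $\pi$ and an admissible partition of each of its blocks is the same as to give an admissible partition $\pi'$ and an admissible partition of $G/\pi'$. Indeed, a directed cycle in $G/\pi'$ either lies over one block of $\pi$ or produces a directed cycle in $G/\pi$. We call such data a \emph{nested pair}.

No directed path leaves a block of an admissible partition and returns to it. Hence two comparable arcs of $G$ remain comparable in any block which contains both. The same is clearly true in $G/\pi$.

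\subsection{Words}

\begin{definition}
A \emph{word} on a finite poset $A$ is a finite sequence $u$ of elements of $A$ in which every element occurs. Its \emph{excess} is its length minus $|A|$. Two words are \emph{equivalent} if they differ by interchanges of adjacent, distinct, comparable letters. A word is \emph{degenerate} if it is equivalent to one with two equal adjacent letters.
\end{definition}

Let $u_a=[p_0,\ldots,p_r]$ be the increasing list of positions of the letter $a$ in $u$, and give this symbol degree $-r$. To fix signs we write $u=\bigotimes_{a\in A}u_a$. Thus a word and an order of the tensor factors determine a generator, and reordering the factors introduces the Koszul sign. Only the relative order of the positions matters.

\begin{definition}
Let $X(A)$ be the free graded module on the equivalence classes of words, modulo the degenerate ones. Its differential $d_X$ is that of a tensor product, where $d_X[p_0]=0$ and
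$$
d_X[p_0,\ldots,p_r]=\sum_{i=0}^r(-1)^i[p_0,\ldots,\widehat{p_i},\ldots,p_r]\qquad(r>0).
$$
The words in $d_Xu$ are the \emph{faces} of $u$. The augmentation $\epsilon:X(A)\ra\K$ is $1$ on words of excess zero. We put $X(G)=X(\mathbf{a}(G))$.
\end{definition}

The differential is well defined. Deleting the $i$th occurrence of a letter respects equivalence. If two occurrences of a letter are adjacent, the two corresponding faces cancel, and the other faces are degenerate.

\begin{lemma}\label{lem:free}
The augmentation $X(A)\ra\K$ is a homotopy equivalence. The group $\Aut(G)$ acts freely on the equivalence classes of words on $\mathbf{a}(G)$.
\end{lemma}
\begin{proof}
We use the usual contraction of the surjection complex. Fix $a\in A$. Writing $a$ in front of a word respects equivalence and degeneracy. It defines a degree $-1$ map $\kappa$ on $X(A)$, acting on the factor $u_a$, and a chain map $\iota:X(A\smallsetminus a)\ra X(A)$. Let $e:X(A)\ra X(A\smallsetminus a)$ delete $a$ if it occurs once, and be zero otherwise. Then $e$ is a chain map, $e\iota=\Id$, and $d_X\kappa+\kappa d_X=\Id-\iota e$. The first claim follows by induction from $X(\varnothing)=\K$.

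An orbit of an automorphism of a finite poset is an antichain. The class of a word orders any antichain totally, by first occurrence. An automorphism which fixes the class therefore preserves a total order on each of its orbits, and is the identity.
\end{proof}

\begin{example}
If $A$ is an antichain, $X(A)$ is the surjection complex of \cite{MS}. If $A$ is a chain, then $X(A)=\K$, so our definitions will give ordinary $A_\infty$-algebras in biarity $(1,1)$. For the $(1,n)$-corolla with $n\geq2$, the orbits of non-degenerate words of excess $r$ are the partitions of $\{1,\ldots,n+r\}$ into $n$ sets without consecutive elements. Their number is the Stirling number $S(n+r-1,n-1)$, which grows with $r$ like $(n-1)^r$. The normalized bar construction of $\Sigma_n$, on which \cite{DV} is based, has $(n!-1)^r$ generators.
\end{example}

\subsection{Cutting words}

Let $\pi$ be an admissible partition of $G$. An edge of a block belongs to that block only. Any other arc $a$ belongs to two or three of the graphs involved, and we order these along $a$:
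$$
\text{the block of its source (if any)},\qquad G/\pi,\qquad\text{the block of its target (if any)}.
$$
We cut $u_a=[p_0,\ldots,p_r]$ accordingly, into
$$
\sum_i[p_0,\ldots,p_i]\otimes[p_i,\ldots,p_r]
\quad\text{or}\quad
\sum_{i\leq j}[p_0,\ldots,p_i]\otimes[p_i,\ldots,p_j]\otimes[p_j,\ldots,p_r].
$$
Each graph receives one piece for each of its arcs, and the positions in these pieces spell a subword of $u$. Regrouping the factors gives
$$
\Delta_\pi:X(G)\ra X(G/\pi)\otimes\bigotimes_{H\in\pi}X(H).
$$

\begin{lemma}\label{lem:cut}
The $\Delta_\pi$ are well-defined chain maps, natural under isomorphisms of graphs. They are coassociative: for a nested pair, $\Delta_\pi$ followed by the cutting of its blocks equals $\Delta_{\pi'}$ followed by the cutting of $G/\pi'$. They are counital: if all blocks are corollas, or if $G/\pi$ is a corolla, then $\Delta_\pi$ followed by $\epsilon$ on these corollas is the identity.
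\end{lemma}
\begin{proof}
Interchange two adjacent comparable letters of $u$. In each term, each subword either stays the same or undergoes the same interchange, and by 2.1 the letters are still comparable. If two occurrences of a letter are adjacent, then in each term some piece contains both, so the term is degenerate. Hence $\Delta_\pi$ is well defined, and it is clearly natural.

The remaining claims can be checked on each factor $u_a$ separately. There they hold because the Alexander--Whitney diagonal is a coassociative and counital chain map. For coassociativity, note that both composites hand out the pieces of $u_a$ in the order
$$
H_1',\quad H_1/\pi',\quad G/\pi,\quad H_2/\pi',\quad H_2'.
$$
Here $H_1'\subset H_1$ are the blocks of $\pi'$ and $\pi$ at the source of $a$, and $H_2'\subset H_2$ are those at its target. Graphs which do not exist or do not contain $a$ are omitted, and a graph which is named twice is counted once.
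\end{proof}

\subsection{A lemma on partitions}

Let $Z(G)=\bigoplus_\pi\bigotimes_{H\in\pi}\K s_H$, where $\pi$ is admissible and each $s_H$ has degree $1$. Give it the differential which acts as a derivation by $s_H\mapsto\sum s_{H_1}\otimes s_{H_2}$. The sum is over the admissible partitions $H_1\la H_2$ of $H$ into two blocks. The next proof uses the classical description of the faces of an order cone, cf.~\cite{Sta}.

\begin{lemma}\label{lem:cone}
If $|\vv(G)|\geq2$, then $Z(G)$ is an acyclic complex.
\end{lemma}
\begin{proof}
Let $C\subset\mathbb{R}^{\vv(G)}$ be the cone defined by $x_v\leq x_w$ for each edge $v\ra w$. For $x\in C$, the edges on which equality holds connect the vertices into the blocks of a partition $\pi$. It is admissible, since $x$ increases strictly along the edges of $G/\pi$. Every admissible partition arises, from any strictly increasing function on the vertices of $G/\pi$. Thus the faces of $C$ correspond to the admissible partitions.

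The span of the face $\pi$ has as a basis the indicator vectors $e_H$ of the blocks. We identify $\bigotimes s_H$ with the orientation $\bigwedge e_H$. The faces having $\pi$ as a facet are obtained by splitting one block $H$ into $H_1\la H_2$. The vector $e_{H_1}$ points into the larger face, and $e_{H_1}\wedge e_H=e_{H_1}\wedge e_{H_2}$. So the differential of $Z(G)$ is given by the incidence numbers of oriented faces.

Modulo the constant functions, $C$ is the cone over a non-empty convex polytope. Up to a shift, $Z(G)$ is the augmented cellular cochain complex of this polytope.
\end{proof}

\subsection{Collections and bar construction}

\begin{definition}
A \emph{collection} is a family of complexes $V=\{V(m,n)\}_{m,n\geq0}$, with no group actions. Put $V(G)=V(m,n)$ for an $(m,n)$-graph $G$, and $\decor{G}{V}=\bigotimes_{v\in\vv(G)}V(v)$. The collection $TV$ is
$$
TV(m,n)=\bigoplus_G\big(X(G)\otimes\decor{G}{V}\big)_{\Aut(G)},
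$$
summed over the isomorphism classes of $(m,n)$-graphs. Its differential is $d=d_X+d_0$, where $d_0$ is induced by that of $V$.
\end{definition}

The \emph{weight} of a word on $G$ is its excess plus $|\vv(G)|-1$. It is additive under cutting, and gives a grading $TV=\bigoplus_{w\geq0}T_wV$. We have $T_0V=V$, and the projection $\pr:TV\ra V$ is a chain map. The restriction of a map $\alpha$ to $T_wV$ is denoted $\alpha_w$, and $\alpha_0$ is its \emph{linear part}.

Choose a representative of each isomorphism class of graphs with a non-degenerate word $u$ of weight $w$, and order its vertices. By the freeness in Lemma \ref{lem:free},
\begin{equation}\label{eq:plain}
(T_wV,d_0)\cong\bigoplus_{(G,u)}\K u\otimes V(v_1)\otimes\cdots\otimes V(v_l),
\end{equation}
naturally in $V$. No symmetric powers occur.

Let $F,\alpha:TW\ra V$ be maps of graded collections, with $F$ of degree zero. Define $\hat F:TW\ra TV$ by
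$$
\hat F(u\otimes x)=\sum_\pi\Big(\Id\otimes\bigotimes_{H\in\pi}F\Big)(\Delta_\pi u\otimes x).
$$
Here $F$ is applied to each block, with its word and decorations, and the results decorate $G/\pi$. Define $D_F(\alpha):TW\ra TV$ in the same way, except that we also sum over the choice of one block, to which $\alpha$ is applied in place of $F$. For $\mu:TV\ra V$ put $D(\mu)=D_{\pr}(\mu)$, and if $\mu$ has degree $1$ put $\partial_\mu=d+D(\mu)$.

\begin{lemma}\label{lem:calc}
We have $\pr\hat F=F$, $\pr D_F(\alpha)=\alpha$, $\widehat{\pr}=\Id$ and $\hat F'\hat F=(F'\hat F)^\wedge$. For degree $1$ maps $\mu:TV\ra V$ and $\nu:TW\ra W$,
$$
\partial_\mu^2=D(d\mu+\mu\partial_\mu)\qquad\text{and}\qquad
\partial_\mu\hat F-\hat F\partial_\nu=D_F(R(F)),
$$
where $R(F)=dF+\mu\hat F-F\partial_\nu$.
\end{lemma}
\begin{proof}
The first three identities are counitality. By coassociativity, the two sides of each of
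$$
\hat F'\hat F=(F'\hat F)^\wedge,\qquad D(\mu)\hat F=D_F(\mu\hat F),\qquad\hat FD(\nu)=D_F(FD(\nu))
$$
are the same sum over nested pairs. In $D(\mu)^2$, a term in which $\mu$ acts on two disjoint blocks occurs twice, with opposite signs. The other terms give $D(\mu D(\mu))$. Finally, $d\hat F-\hat Fd=D_F(dF-Fd)$ and $dD(\mu)+D(\mu)d=D(d\mu+\mu d)$, since $\Delta_\pi$ and $\pr$ are chain maps.
\end{proof}

\subsection{$\Sigma$-bimodules and listings}

A \emph{listing} of an $(m,n)$-graph is a numbering of its output legs and a numbering of its input legs. The group $\Sigma_m\times\Sigma_n$ acts simply transitively on listings.

\begin{definition}
Let $u$ be a word on $G$. Its \emph{inner listing} of a vertex numbers the outputs by first occurrence and the inputs by last occurrence. Its \emph{outer listing} of $G$ numbers the output legs by last occurrence and the input legs by first occurrence.
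\end{definition}

Each of these sets is an antichain, so the listings depend only on the class of $u$. Consecutive pieces of a cut share an end point. Hence \emph{listings match} in every term of $\Delta_\pi u$, in the following sense. The words on the blocks have the inner listings of $u$. Their outer listings are the inner listings of the word on $G/\pi$. The outer listing of the latter is that of $u$.

Let $c$ be a word of excess one on a corolla. Let $\sigma_c\in\Sigma_m\times\Sigma_n$ carry its inner listing to its outer listing. Put $\sg(c)=1$ if the repeated letter is an output, and $\sg(c)=-1$ if it is an input. Given $\mu:TV\ra V$ of degree $1$, define degree zero maps $t_c$ by
$$
\mu(c\otimes x)=\sg(c)(t_cx-x).
$$
If $c$ is degenerate, then $\sigma_c$ and $t_c$ are identities.

We will use the following \emph{sign rule}, which is immediate from the definition of $d_X$. Cut off an initial piece $[p_0,p_1]$ of $u_a$ and move it in front of all other factors. The resulting sign is that of the face omitting $p_0$. For a final piece $[p_{r-1},p_r]$, it is minus the sign of the face omitting $p_r$.

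In $D(\mu)$, a vertex receives initial pieces of its outputs and final pieces of its inputs. By the sign rule, a term in which it receives a word $c$ of excess one is a face of $u$, with its sign in $d_Xu$, and with $t_c-\Id$ applied at that vertex. So the part of $\partial_\mu$ which keeps the graph and lowers the excess by one is
\begin{equation}\label{eq:faces}
u\otimes x\mapsto\sum\pm u'\otimes tx,\qquad\text{where }d_Xu=\sum\pm u'.
\end{equation}
Here $t=\Id$, unless $u'$ omits the first occurrence of an output, or the last occurrence of an input, of some vertex $v$. In that case $t$ is a map $t_c$ acting at $v$, and $\sigma_c$ carries the inner listing of $v$ for $u$ to that for $u'$.

Now let $V$ be a $\Sigma$-bimodule, that is, let $\Sigma_m\times\Sigma_n$ act on each complex $V(m,n)$. We write both actions on the left. Let $V\{G\}$ consist of the pairs $(\lambda,x)$ of a listing of $G$ and an element of $V(G)$, modulo $(\sigma\lambda,\sigma x)=(\lambda,x)$. Then $G\{V\}=\bigotimes_vV\{v\}$ is the space of decorations used in \cite{Gra}. The inner listings of a word identify $\decor{G}{V}$ with $G\{V\}$, which gives an isomorphism of graded modules
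$$
j:X(G)\otimes\decor{G}{V}\ra X(G)\otimes G\{V\}.
$$
For $\alpha:TW\ra V$, let $\alpha^\flat(u\otimes x)\in V\{G\}$ be $\alpha(u\otimes x)$ paired with the outer listing of $u$.

\begin{definition}
For a $\Sigma$-bimodule $V$, define $\rho:TV\ra V$ by $\rho(c\otimes x)=\sg(c)(\sigma_cx-x)$ on corolla words of excess one, and by zero on all other words.
\end{definition}

Since $\rho$ is supported on corollas, $\rho D_F(\alpha)$ does not depend on $F$. We denote it $\rho\cdot\alpha$. We have $\rho\hat F=\rho\cdot F$, and coassociativity gives $\rho\cdot(\alpha\hat F)=(\rho\cdot\alpha)\hat F$.

\begin{lemma}\label{lem:twist}
Let $V$ be a $\Sigma$-bimodule and $W$ a collection.
\begin{enumerate}
\item[(a)] We have $j(d_X+D(\rho))=d_Xj$. In particular $\partial_\rho^2=0$.
\item[(b)] For $\alpha:TW\ra V$ we have $(\alpha d_X-(-1)^{|\alpha|}\rho\cdot\alpha)^\flat=\alpha^\flat d_X$.
\end{enumerate}
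\end{lemma}
\begin{proof}
For $\rho$ we have $t_c=\sigma_c$ in (\ref{eq:faces}), and this exactly compensates for the change of inner listing. This proves (a).

In $\rho\cdot\alpha$, the quotient corolla receives an initial piece of an input leg or a final piece of an output leg, and the block receives a face $u'$. By the sign rule, the corresponding term of $-(-1)^{|\alpha|}\rho\cdot\alpha$ is $\pm(\sigma_c-1)\alpha(u'\otimes x)$, with the sign of $u'$ in $d_Xu$. Adding the term of $\alpha d_X$ gives $\pm\sigma_c\alpha(u'\otimes x)$, and $\sigma_c$ carries the outer listing of $u'$ to that of $u$. All other faces have the same outer listing as $u$. This proves (b).
\end{proof}

\section{Wsh properads and transfer}

\subsection{Weakly symmetric strong homotopy properads}

\begin{definition}
A \emph{wsh properad} is a collection $\cP$ together with a degree $1$ map $\mu:TV\ra V$, where $V=\cP[1]$, such that $\mu_0=0$ and $\partial_\mu^2=0$. A \emph{morphism} $(W,\nu)\rightsquigarrow(V,\mu)$ is a degree zero map $F:TW\ra V$ with $\partial_\mu\hat F=\hat F\partial_\nu$. Morphisms compose by $F'\circ F=F'\hat F$.
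\end{definition}

We refer to a wsh properad by either $\cP$ or $V$. By Lemma \ref{lem:calc}, the two equations are equivalent to
$$
d\mu+\mu\partial_\mu=0\qquad\text{and}\qquad R(F)=0.
$$
The linear part of a morphism is a chain map, and we say that the morphism \emph{extends} it. A morphism is a \emph{quasi-isomorphism} if its linear part is one. It is \emph{strict} if it vanishes in positive weight. A chain map $\phi$ defines a strict morphism precisely when $\mu\,T\phi=\phi\nu$.

An sh properad in the sense of \cite{Gra} is a $\Sigma$-bimodule $\cP$ with degree $1$ maps $\mu_G:G\{V\}\ra V\{G\}$ for $|\vv(G)|\geq2$, natural under isomorphisms of graphs, such that
\begin{equation}\label{eq:sh}
d\mu_G+\mu_Gd_0+\sum_H\mu_{G/H}\mu_H=0.
\end{equation}
Here $H$ runs over the proper subgraphs with at least two vertices which, together with the remaining single vertices, form an admissible partition. A dg properad is the case where only two-vertex graphs act, by $s^{-1}p_1\otimes s^{-1}p_2\mapsto(-1)^{|p_1|}s^{-1}(p_1p_2)$ on $v_1\la v_2$.

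\begin{proposition}\label{prop:sh}
Given natural maps $\mu_G$ as above, define $\mu'$ by $\mu'^\flat=(\epsilon\otimes\mu_G)j$, and by zero on corollas. Then $\rho+\mu'$ is a wsh structure if and only if (\ref{eq:sh}) holds. In the same way, morphisms of sh properads give morphisms of wsh properads.
\end{proposition}
\begin{proof}
Since $\partial_\rho^2=0$, the equation for $\rho+\mu'$ is
$$
\big(\rho\cdot\mu'+\mu'd_X+\mu'D(\rho)\big)+\big(d\mu'+\mu'd_0+\mu'D(\mu')\big)=0.
$$
Apply $\flat$. By Lemma \ref{lem:twist}, the first bracket becomes $(\epsilon\otimes\mu_G)d_Xj=0$. The second vanishes in positive excess. In excess zero it is the left side of (\ref{eq:sh}) composed with $j$, because listings match. For a morphism with components $F_G$, put $F^\flat=(\epsilon\otimes F_G)j$. Then $\rho\cdot F-Fd_X-FD(\rho)=0$ for the same reason, and the rest of $R(F)=0$ is the equation for a morphism of sh properads.
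\end{proof}

A general wsh properad has group actions up to homotopy.

\begin{lemma}\label{lem:action}
Let $(V,\mu)$ be a wsh properad. There is an action of $\Sigma_m\times\Sigma_n$ on $V(m,n)$, in the homotopy category of complexes, in which each $\sigma_c$ acts as $t_c$.
\end{lemma}
\begin{proof}
On a corolla word $c$ of excess one, the structure equation says that $t_c$ is a chain map. We think of it as moving the repeated letter from one of its positions to the other, forwards for an output and backwards for an input.

A corolla word $u$ of excess two is a triangle if one letter occurs three times, and a square if two letters occur twice. Its boundary is the difference of two paths of moves, with each face $u'$ oriented as $\sg(u')u'$. By (\ref{eq:faces}), the structure equation on $u$ says that $\sum\pm\sg(u')(t_{u'}-\Id)t$ is null-homotopic. This sum telescopes along each path. Hence, up to homotopy,
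\begin{enumerate}
\item[(i)] moving a letter in two steps is the same as moving it in one;
\item[(ii)] moving $a$ and then $b$ is the same as moving $b$ and then $a$.
\end{enumerate}
Let $t_i$ move the $i$th output past the next one. By (i), each move $t_c$ of an output is a product of the $t_i$, corresponding to a factorization of $\sigma_c$ into adjacent transpositions. Now apply (ii). A word containing $abab$ gives $t_i^2\simeq\Id$, since one of its paths consists of the degenerate words $abb$ and $aab$. A word containing $abeba$ gives $t_it_{i+1}t_i\simeq t_{i+1}t_it_{i+1}$. A word containing $aba$ and $a'b'a'$, with four distinct letters, shows that the corresponding moves commute. The same arguments apply to inputs, reading words backwards, and the last one also applies to a move of an input and a move of an output. These are the Coxeter relations of $\Sigma_m\times\Sigma_n$.
\end{proof}

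\subsection{Transfer}

Let $(\cP,\mu)$ be a wsh properad and $\cE$ a collection, and let $f,g,h$ be maps of collections as in (\ref{eq:data}). Put $V=\cP[1]$ and $W=\cE[1]$. The shifted maps, denoted by the same letters, still satisfy (\ref{eq:data}). We treat two cases at once.
\begin{itemize}
\item In the \emph{general case} nothing more is assumed, and $\rho$ stands for the zero map on both $TV$ and $TW$.
\item In the \emph{equivariant case} $\cP$ is an sh properad, $\cE$ is a $\Sigma$-bimodule, $f,g,h$ are equivariant, and $\rho$ is as in 2.6.
\end{itemize}
Put $\mu'=\mu-\rho$, and define $\ff,\theta:TW\ra V$ and $\nu:TW\ra W$ by
\begin{equation}\label{eq:rec}
\theta=\mu'\hat\ff,\qquad\ff=f\pr+h\theta,\qquad\nu=\rho+g\theta.
\end{equation}
This is a recursion on the weight. Indeed $\mu'_0=0$, so $\theta_w$ involves $\ff$ only in weights less than $w$.

Unwinding the recursion gives $\theta=\sum_t\theta_t$ on each graph $G$. Here $t$ runs over the rooted trees with leaves $\vv(G)$ and at least one node, such that the branches at each node form an admissible partition of the subgraph spanned by their leaves. Nodes with a single branch are allowed. To compute $\theta_t(u\otimes x)$, cut $u$ into one word for each node. Then apply $f$ at the leaves, $\mu'$ at the nodes and $h$ on the internal edges. In weight $w$, only trees with at most $w$ nodes contribute.

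\begin{thm}\label{thm:transfer}
Over any commutative ring, let $\cP$ be a wsh properad, for instance an sh properad or a dg properad, and let $\cE$ be a collection. Let $f:\cE\ra\cP$ and $g:\cP\ra\cE$ be chain maps with $fg-\Id=dh+hd$. Then $\nu$ is a wsh structure on $\cE$, and $\ff$ is a morphism extending $f$. In the equivariant case, $\nu$ and $\ff$ are the sh structure and the morphism constructed in \cite{Gra}.
\end{thm}
\begin{proof}
Write $\delta\alpha=d\alpha+\rho\cdot\alpha$. In both cases $\delta$ commutes with postcomposition by $f$ and $g$, and
$$
\delta(h\alpha)+h\,\delta\alpha=(fg-\Id)\alpha.
$$
Since $\partial_\rho^2=0$, the structure equation for $\mu$ is $\delta\mu'+\mu'\partial_\mu=0$. Likewise, the equation to be proved for $\nu$ is $g(\delta\theta+\theta\partial_\nu)=0$.

Put $R=R(\ff)=\delta\ff+\theta-\ff\partial_\nu$. Since $\pr\partial_\nu=\delta\pr+g\theta$, we have
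$$
R=\delta(h\theta)+\theta-fg\theta-h\theta\partial_\nu=-h(\delta\theta+\theta\partial_\nu).
$$
On the other hand, Lemma \ref{lem:calc} gives
\begin{equation}\label{eq:theta}
\delta\theta+\theta\partial_\nu=(\delta\mu')\hat\ff+\mu'\hat\ff\partial_\nu
=-\mu'(\partial_\mu\hat\ff-\hat\ff\partial_\nu)=-\mu'D_\ff(R).
\end{equation}
Thus $R=h\mu'D_\ff(R)$. In weight $w$ the right side involves $R$ only in smaller weights, so $R=0$ by induction. Then (\ref{eq:theta}) gives $\delta\theta+\theta\partial_\nu=0$. Hence $\nu$ is a structure and $\ff$ is a morphism.

In the equivariant case, $\mu'$ vanishes on corollas and in positive excess. So $\theta$ vanishes in positive excess, and only trees with at least two branches at every node contribute. These are the trees $\hat T_G$ of \cite[Section 3.4]{Gra}. Since listings match, Proposition \ref{prop:sh} identifies $g\theta$ and $\ff$ with the maps $\partial_G$ and $F_G$ defined there.
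\end{proof}

\begin{example}
Let $\K=\mathbb{F}_2$ and $\Sigma_2=\{1,\tau\}$. Let $\cP(1,2)$ be the free $\K[\Sigma_2]$-module on $x$ and $y$, with $dx=y+\tau y$. Let all other components and all compositions be zero, and put $\cE=\coH(\cP)$. The class $[y]$ is invariant but has no invariant representative. So there is no equivariant quasi-isomorphism $\cE\ra\cP$, and the theorem of \cite{Gra} does not apply.

Let $f$ choose the representatives $y$ and $x+\tau x$. Let $g$ send cocycles to their classes and $x$ to $0$, and put $hy=0$, $h(\tau y)=x$. Call the inputs of the corolla $a$ and $b$, and suppress the output letter. The only non-degenerate cut of $abab$ into two words of excess one is $aba\otimes bab$. Hence
$$
\nu(abab\otimes[y])=g(1+\tau)h(1+\tau)y=[x+\tau x]\neq0.
$$
This operation distinguishes $\cP$ from its cohomology.
\end{example}

\subsection{Induced morphisms and homotopy}

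We now extend $g$ and $h$. Let $V^I=V\oplus V\oplus V[-1]$, with
$$
d(x_0,x_1,y)=(dx_0,dx_1,x_0-x_1-dy),
$$
and let $\iota(x)=(x,x,0)$. A chain map into $V^I$ is a pair of chain maps with a homotopy between them.

\begin{definition}
A \emph{path object} for a wsh properad $V$ is a wsh structure on $V^I$ for which $\iota$ is a strict morphism, together with morphisms $Q^0,Q^1:V^I\rightsquigarrow V$ which extend the two projections and are left inverse to $\iota$. A morphism $L$ into a path object is a \emph{homotopy} from $Q^0\circ L$ to $Q^1\circ L$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $I:A\rightsquigarrow B$, $U:A\rightsquigarrow C$, $M:B\rightsquigarrow N$ and $Q:C\rightsquigarrow N$ be morphisms of wsh properads with $Q\circ U=M\circ I$. Suppose that $q=Q_0$ has a section $z$ as a map of graded modules. Suppose also that, for $i=I_0$, there are a chain map $p$ and a degree $-1$ map $k$ with
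$$
pi=\Id,\qquad ip-\Id=dk+kd,\qquad ki=0.
$$
Then each chain map $\ell:B\ra C$ with $\ell i=U_0$ and $q\ell=M_0$ extends to a morphism $L$ with $L\circ I=U$ and $Q\circ L=M$.
\end{lemma}
\begin{proof}
On each summand of (\ref{eq:plain}) for $B$, put $\kappa=\sum_{r=1}^l\Id\otimes(ip)^{\otimes(r-1)}\otimes k\otimes\Id^{\otimes(l-r)}$. Then
$$
d_0\kappa+\kappa d_0=T(ip)-\Id,\qquad\kappa\,Ti=0.
$$
Start with $L_0=\ell$. Let $w\geq1$, and suppose that $L\circ I=U$, $Q\circ L=M$ and $R(L)=0$ hold in weights less than $w$.

With $L_w=0$ for the moment, put $a=(U-L\circ I)_w$ and $b=(M-Q\circ L)_w$. The weight $w$ part of $Q\circ L\circ I$ equals both $(Q\circ U)_w-qa$ and $(M\circ I)_w-b\,Ti$. So $qa=b\,Ti$. Now set
$$
L_w=a\,Tp+zb(\Id-T(ip)).
$$
Then $L_wTi=a$ and $qL_w=b$, so the first two equations hold in weight $w$.

Let $R=R(L)$ for this choice. Since $I$ and $Q$ are morphisms and the structures square to zero, Lemma \ref{lem:calc} gives
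$$
R\hat I=R(L\circ I),\qquad QD_L(R)=R(Q\circ L),\qquad dR+\mu_CD_L(R)+R\partial_{\mu_B}=0.
$$
Recall that $R$ vanishes in weights less than $w$, and that $L\circ I$ and $Q\circ L$ agree with morphisms in weights at most $w$. In weight $w$ the three identities therefore read
$$
R_wTi=0,\qquad qR_w=0,\qquad dR_w+R_wd_0=0.
$$
Add $c=-R_w\kappa$ to $L_w$. Since $c\,Ti=0$ and $qc=0$, the first two equations are preserved. The change in $R_w$ is
$$
dc-cd_0=R_w(d_0\kappa+\kappa d_0)=-R_w.
$$
So all three equations now hold in weight $w$.
\end{proof}

\begin{thm}\label{thm:gh}
In the situation of Theorem \ref{thm:transfer}, the map $g$ extends to a morphism $\bg:(\cP,\mu)\rightsquigarrow(\cE,\nu)$ of wsh properads, and $(fg,\Id,h)$ extends to a homotopy $\hh$ from $\ff\circ\bg$ to the identity. If moreover $gf=\Id$ and $hf$, $gh$ and $h^2$ vanish, then $\bg\circ\ff$ is the identity.
\end{thm}
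\begin{proof}
The map $f$ need not be a homotopy equivalence, so we first factor it. Let $W'=W\oplus V\oplus V[-1]$, with $d(e,x,y)=(de,dx,fe-x-dy)$, and put
\begin{gather*}
i(e)=(e,fe,0),\qquad p(e,x,y)=e,\qquad k(e,x,y)=(0,y,0),\\
f'(e,x,y)=x,\qquad g'(x)=(gx,x,hx).
\end{gather*}
Then $i,p,f',g'$ are chain maps, $i,p,k$ satisfy the conditions of Lemma \ref{lem:lift}, and
$$
f'g'=\Id,\qquad f'i=f,\qquad pg'=g,\qquad f'kg'=h.
$$
Theorem \ref{thm:transfer}, applied to $(f',g',0)$, gives $W'$ the structure $\rho+g'\mu'Tf'$. Both $f'$ and $g'$ are strict morphisms for this structure.

Transfer it to $W$ along $(i,p,k)$. The resulting morphism $I$ satisfies
$$
I=i\pr+kg'\mu'(f'I)^\wedge.
$$
So $f'I$ satisfies the recursion (\ref{eq:rec}), and equals $\ff$. Hence $I=(\pr,\ff,0)$, and the structure obtained on $W$ is $\rho+pg'\theta=\nu$. Lemma \ref{lem:lift}, with $N=0$ and $U$ the identity, extends $p$ to a left inverse $\Pi$ of $I$. We put
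$$
\bg=\Pi\circ g'.
$$
Under the additional hypotheses $g'\ff=I$, so that $\bg\circ\ff=\Pi\circ I$ is the identity.

Apply the construction so far to the data $(\Id,\Id,0)$ on $V$. Then $W'=V^I$ and $I=\iota$, so it produces a path object, whose morphisms $Q^0,Q^1$ are the corresponding $\Pi$ and $f'$.

Return to the given data. Give $V\oplus V$ the product structure, whose components are $\mu$ applied after each of the two projections. A morphism into it is a pair of morphisms into $V$. Apply Lemma \ref{lem:lift} to $I:W\rightsquigarrow W'$ and
$$
U=\iota\circ\ff,\qquad M=(\ff\circ\Pi,f'),\qquad Q=(Q^0,Q^1),\qquad\ell(e,x,y)=(fe,x,y).
$$
This is possible since $Q\circ U=(\ff,\ff)=M\circ I$. We obtain $L:W'\rightsquigarrow V^I$. Then $\hh=L\circ g'$ has linear part $(fg,\Id,h)$, and $Q\circ\hh=(\ff\circ\bg,\Id)$.
\end{proof}

\begin{example}
Theorem \ref{thm:gh} fails for morphisms of sh properads over every field of characteristic $p>0$. Let $V$ have a basis consisting of an invariant element $a\in V(1,p)$ of degree $0$, and elements $x,y,z\in V(1,0)$ of degrees $0,1,1$. Let the only non-zero differential be $dx=y$. Let $G$ be the $(1,p)$-corolla with a $(1,0)$-corolla grafted to each input. Put $\mu_G(a\otimes x^{\otimes p})=z$, and let the operations vanish on all other basis tensors and graphs. Every term of (\ref{eq:sh}) is zero, so this is an sh properad.

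Let $W$ be spanned by $a$ and $z$, with inclusion $f$, projection $g$, and $hy=-x$. These data are equivariant, and all the induced sh operations vanish. Suppose that $g$ extends to a morphism of sh properads. Its component $g_G$ is invariant under the automorphisms of $G$, so the equation for a morphism gives
$$
0=g\mu_G(a\otimes x^{\otimes p})+g_Gd_0(a\otimes x^{\otimes p})=z+p\,g_G(a\otimes y\otimes x^{\otimes(p-1)})=z,
$$
a contradiction.
\end{example}

\subsection{Rectification}

Let $(\cE,\mu)$ be a wsh properad, and now put $V=\cE[1]$. A \emph{listed graph} is a graph with a listing, and its automorphisms are those which preserve the listing. Define $BV$ like $TV$, but using listed graphs. Changing the listing makes $BV$ a $\Sigma$-bimodule. Since $G/\pi$ has the same legs as $G$, the formula for $\partial_\mu$ makes sense on $BV$, and the proof of Lemma \ref{lem:calc} shows that it squares to zero.

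Let $\bar\Delta$ be the sum of the maps $(\epsilon\otimes\Id\otimes\Id)\Delta_\pi$ over the admissible partitions $H_1\la H_2$ into two blocks. It takes $BV$ to two-vertex graphs decorated by $BV$. As in the cobar construction of \cite{Val}, let $\Omega\cE$ be the free properad on $sBV$, with the derivation
$$
d(sb)=-s\partial_\mu b-(s\otimes s)\bar\Delta b.
$$
A graph decorated by graphs is a graph with an admissible partition. Therefore
\begin{equation}\label{eq:omega}
\Omega\cE=\bigoplus_{G\text{ listed}}\big(Y(G)\otimes\decor{G}{V}\big)_{\Aut(G)},
\qquad Y(G)=\bigoplus_\pi\bigotimes_{H\in\pi}sX(H).
\end{equation}
The second term of $d$ splits one block in two. By Lemma \ref{lem:cut}, the words produced by successive splittings depend only on the final partition. So this term squares to zero, because the differential of $Z(G)$ does. Lemma \ref{lem:cut} also gives $\bar\Delta\partial_\mu=(\partial_\mu\otimes\Id+\Id\otimes\partial_\mu)\bar\Delta$. Hence $d^2=0$. In the same way, $d_X$ and the splitting make $Y(G)$ a complex.

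\begin{proposition}\label{prop:univ}
There is a morphism $\eta:\cE\rightsquigarrow\Omega\cE$ such that each morphism $F$ from $\cE$ to a dg properad $\cQ$ equals $\phi\circ\eta$ for a unique morphism $\phi:\Omega\cE\ra\cQ$ of dg properads.
\end{proposition}
\begin{proof}
A listing of $G$ identifies $\cQ\{G\}$ with $\cQ(G)$. So $F\mapsto F^\flat$ is a bijection from degree zero maps $TV\ra\cQ[1]$ to equivariant degree zero maps $BV\ra\cQ[1]$. The latter correspond to morphisms $\phi$ of graded properads, by $F^\flat b=s^{-1}\phi(sb)$. Let $\tilde\mu$ be the shifted composition of $\cQ$. By Lemma \ref{lem:twist}(b), and since listings match,
$$
R(F)^\flat b=dF^\flat b+\tilde\mu(F^\flat\otimes F^\flat)\bar\Delta b-F^\flat\partial_\mu b=s^{-1}(\phi d-d\phi)(sb).
$$
Thus $F$ is a morphism if and only if $\phi$ is a chain map. Let $\eta$ correspond to the identity of $\Omega\cE$.
\end{proof}

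\begin{thm}\label{thm:rect}
For every wsh properad $\cE$ over a commutative ring, $\eta:\cE\rightsquigarrow\Omega\cE$ is a quasi-isomorphism in each biarity $(m,n)\neq(0,0)$.
\end{thm}
\begin{proof}
Let $G$ be a listed graph with at least one leg. We claim that $\Aut(G)$ acts freely on the pairs consisting of an admissible partition and a class of words on each block. An automorphism fixing such a pair fixes a leg, and hence preserves the block containing it. By Lemma \ref{lem:free}, it is the identity on any block which it preserves. It then preserves the neighbouring blocks, and the claim follows since $G$ is connected. So $Y(G)$ is a complex of free $\K[\Aut(G)]$-modules, bounded above.

The augmentations give a chain map $Y(G)\ra Z(G)$, after changing the sign of the differential of $Z(G)$. Filtering by the number of blocks and using Lemma \ref{lem:free}, we see that it is a quasi-isomorphism. If $|\vv(G)|\geq2$, then $Y(G)$ is therefore acyclic by Lemma \ref{lem:cone}. Being free and bounded above, it is contractible over $\K[\Aut(G)]$.

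Filter (\ref{eq:omega}) by the number $l$ of vertices of $G$. On the $l$th graded piece, $\mu$ acts only through corollas. Filter this piece by the total excess minus the number of blocks. Both filtrations are increasing, exhaustive and bounded below, so their spectral sequences converge. For the second filtration, the differential on $E_0$ is $d_0$. By freeness,
$$
E_1=\bigoplus_{|\vv(G)|=l}\big(Y(G)\otimes\coH(\decor{G}{V})\big)_{\Aut(G)}.
$$
Its differential consists of the splitting of blocks and of the map (\ref{eq:faces}) on each block.

By Lemma \ref{lem:action}, the product over the vertices of the groups $\Sigma_{m_v}\times\Sigma_{n_v}$ acts on $\coH(\decor{G}{V})$, and $t_c$ induces $\sigma_c$. Let $N_G$ consist of the pairs formed by a listing of every vertex and an element of $\coH(\decor{G}{V})$, modulo the simultaneous action of this product. It is an $\Aut(G)$-module. As in Lemma \ref{lem:twist}(a), the inner listings turn (\ref{eq:faces}) into $d_X$. Splitting does not change inner listings. Hence
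$$
E_1\cong\bigoplus_{|\vv(G)|=l}\big(Y(G)\otimes N_G\big)_{\Aut(G)},
$$
with the differential of $Y(G)$ alone.

For $l\geq2$ this complex is contractible. For $l=1$ there is a single listed corolla $G$. It has no automorphisms, and $Y(G)=sX(G)$. By Lemma \ref{lem:free}, $E_2=sN_G\cong\coH(\cE(m,n))$, represented on any word of excess zero. The linear part of $\eta$ is the inclusion of the summand of one such word, so it is a quasi-isomorphism.
\end{proof}

The leg was used to prove freeness, and we make no claim about rectification in biarity $(0,0)$. Compare \cite{CH}, where it is shown that $\infty$-properads cannot always be rectified. Theorems \ref{thm:transfer} and \ref{thm:gh} hold in all biarities.

\subsection{Minimal models}

Call a wsh properad \emph{minimal} if its differential is zero, and \emph{reduced} if its component of biarity $(0,0)$ is zero. Over a field, every collection $\cP$ admits data (\ref{eq:data}) with $\cE=\coH(\cP)$ and with $f,g$ quasi-isomorphisms. If $\cP$ is a wsh properad, we call the structure given by Theorem \ref{thm:transfer} a \emph{minimal model} of $\cP$.

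\begin{thm}\label{thm:min}
Over any field, passing to a minimal model gives a bijection from reduced dg properads, up to zigzags of quasi-isomorphisms of dg properads, to reduced minimal wsh properads, up to isomorphism.
\end{thm}
\begin{proof}
If a morphism $F$ has invertible linear part, then $\hat F$ is invertible, being triangular for the weight. By Lemma \ref{lem:calc}, $\pr\hat F^{-1}$ is then an inverse morphism. So a quasi-isomorphism between minimal wsh properads is an isomorphism.

Let $\phi:\cP\ra\cP'$ be a quasi-isomorphism, and choose minimal models, with morphisms $\ff,\bg$ and $\ff',\bg'$ from Theorems \ref{thm:transfer} and \ref{thm:gh}. Then $\bg'\circ\phi\circ\ff$ is an isomorphism between them. Hence the map is well defined, and independent of choices.

The component $\Omega\cE(0,0)$ is an ideal, since its elements cannot be composed with anything. Let $\bar\Omega\cE$ be the quotient. For reduced $\cE$, Theorem \ref{thm:rect} gives a quasi-isomorphism $\eta:\cE\rightsquigarrow\bar\Omega\cE$. If $\cE$ is also minimal, composing with $\bg$ gives an isomorphism from $\cE$ to a minimal model of $\bar\Omega\cE$. This proves surjectivity.

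Finally, let $F$ be an isomorphism between minimal models of reduced dg properads $\cP$ and $\cP'$. Apply Proposition \ref{prop:univ} to the identity of $\cP$ and to $\ff'\circ F\circ\bg$. This gives morphisms of dg properads
$$
\cP\la\bar\Omega\cP\ra\cP'.
$$
Their composites with $\eta$ are quasi-isomorphisms, and so is $\eta$. Hence both are quasi-isomorphisms, which proves injectivity.
\end{proof}

\end{document}
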